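\documentclass{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{fullpage}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\MP}{\mathcal P}
\newcommand{\Z}{\mathbb Z}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{Finite rigidity of pants graphs without injectivity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $S$ be an orientable surface of finite type and complexity $\kappa\ge 2$, other than the twice-punctured torus. We exhaust the pants graph $\MP(S)$ by finite subgraphs on which every edge-preserving map to any pants graph, injective or not, is induced by an embedding of surfaces. The first of these subgraphs has $O(\kappa)$ vertices, and this order is optimal. This strengthens a theorem of Hern\'andez Hern\'andez, Leininger and Maungchang.
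\end{abstract}

\section{Introduction}

Write $S=S_{g,n}$ for the orientable surface with genus $g$ and $n$ punctures, and $\kappa(S)=3g-3+n$ for its complexity. By theorems of Ivanov~\cite{Ivanov}, Korkmaz~\cite{Korkmaz} and Luo~\cite{Luo}, automorphisms of the curve complex come from homeomorphisms, apart from a few small cases. Aramayona and Leininger found finite subcomplexes that already exhibit this rigidity~\cite{AL}, and then an exhaustion by such subcomplexes~\cite{AL2}. In another direction, Hern\'andez Hern\'andez~\cite{Hern} and Irmak~\cite{Irmak} proved that, for most surfaces, a self-map of the whole curve graph comes from a homeomorphism as soon as it takes edges to edges.

The automorphisms of the pants graph $\MP(S)$ were determined by Margalit~\cite{Mar}, and the locally injective simplicial maps between pants graphs by Aramayona~\cite{Aramayona}. For punctured spheres, Maungchang constructed finite rigid subgraphs~\cite{M1} and an exhaustion by them~\cite{M2}. The closest result to ours is due to Hern\'andez Hern\'andez, Leininger and Maungchang~\cite{HLM}. For each $S$ with $\kappa(S)\geq2$, they give a finite subgraph of $\MP(S)$ whose \emph{injective} simplicial maps into pants graphs are all induced by embeddings. For $2g+n\ge5$ their subgraph has a vertex for each triangulation of a $(2g+n)$-gon, so its size is at least exponential in $\kappa(S)$.

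We improve this theorem in three ways: we remove the injectivity hypothesis, we exhaust the pants graph in every genus, and we reduce the size from exponential to linear.

\begin{theorem}[\textbf{Main theorem}]\label{T:main}
There is an absolute constant $C$ with the following property. Let $S=S_{g,n}$ with $\kappa(S)\ge2$ and $(g,n)\neq(1,2)$. Then $\MP(S)$ is the union of finite subgraphs $X_1\subset X_2\subset\cdots$, where $X_1$ has at most $C\kappa(S)$ vertices, such that for every $i$ and every surface $S'=S_{g',n'}$, every edge-preserving map
\[
\phi:X_i\to\MP(S')
\]
is induced by a $\pi_1$-injective embedding $f:S\to S'$. The isotopy class of $f$ is determined by $\phi$, up to the hyperelliptic involution when $(g,n)=(2,0)$.
\end{theorem}

Here a map is \textbf{edge-preserving}, or a \textbf{morphism}, if adjacent vertices have adjacent images. As in~\cite{HLM}, \textbf{$f$ induces $\phi$} if there is a multicurve $Q\subset S'$ such that $f(S)$ is the only component of $S'-Q$ which is not a pair of pants, and $\phi$ is a restriction of the map
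\[
f^Q:\MP(S)\to\MP(S'),\qquad f^Q(u)=f(u)\cup Q.
\]
We call $f^Q$ and its restrictions \textbf{geometric}. A subgraph is \textbf{strongly rigid} if all its morphisms to pants graphs are geometric.

To our knowledge the conclusion is new even for maps of the whole pants graph, where it removes local injectivity from Aramayona's theorem for these surfaces.

\begin{corollary}\label{C:whole}
For $S$ as in Theorem~\ref{T:main}, every morphism $\MP(S)\to\MP(S')$ is geometric.
\end{corollary}

The constant $C$ comes from a compactness argument, and we do not compute it. The linear order is sharp, and the excluded surface is a true exception.

\begin{theorem}\label{T:sharp}
\begin{enumerate}
\item[(i)] A finite subgraph of $\MP(S)$ that satisfies the existence and uniqueness assertions of Theorem~\ref{T:main}, even just for injective maps, has more than $\kappa(S)$ vertices.
\item[(ii)] No subgraph of $\MP(S_{1,2})$ is strongly rigid. However, $\MP(S_{1,2})$ is exhausted by finite subgraphs whose injective morphisms to pants graphs are all geometric.
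\end{enumerate}
\end{theorem}

A proper $3$-coloring of $\MP(S)$ is a morphism onto a triangle, so it obstructs strong rigidity. The point of the proof is that this is the only obstruction. If there is no such coloring, then simple connectivity of the pants complex forces a morphism to be geometric on at least one pentagon or hexagon, and rigidity spreads from there.

\bigskip

\noindent\textbf{Outline of the paper.} Section~\ref{S:background} fixes notation and studies morphisms of short cycles. Sections~\ref{S:05} and~\ref{S:12} treat the two surfaces of complexity two. Section~\ref{S:tools} explains how to enlarge rigid subgraphs and how to glue embeddings. We apply these tools to $S_{2,0}$ in Section~\ref{S:20} and to the remaining surfaces in Section~\ref{S:general}. Section~\ref{S:linear} obtains the linear bound and completes the proofs.

\section{Background and definitions}\label{S:background}

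Surfaces are connected, orientable and of finite type, and we treat boundary components as punctures when convenient. See~\cite{FM} for standard facts on mapping class groups. A \textbf{curve} is an isotopy class of essential, nonperipheral simple closed curves, and $T_a$ is the Dehn twist about $a$. The vertices of the \textbf{pants graph} $\MP(S)$ are the pants decompositions. An edge replaces one curve by another that meets it once in a one-holed torus or twice in a four-holed sphere. The subgraphs we construct, including unions, are always taken to be spanned by their vertices. The target of a morphism is an arbitrary pants graph $\MP(S')$.

For a multicurve $Q$, let $\MP_Q$ be spanned by the vertices containing $Q$. For a vertex $R$ and $A\subset R$, let $\Sigma(R,A)$ be the union of the components of $S-(R\setminus A)$ that are not pairs of pants. When it is connected we identify its pants graph with $\MP_{R\setminus A}$. Geometric maps of $\MP(S)$ restrict to geometric maps of this smaller pants graph.

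For $a\in R$, the graph $F(R,a)=\MP_{R\setminus\{a\}}$ is a \textbf{Farey graph} with \textbf{support} $W(R,a)=\Sigma(R,\{a\})$. Any two curves in a support fill it. Two supports are \textbf{disjoint} if each curve in one is disjoint from each curve in the other, and they \textbf{overlap} if they are neither equal nor disjoint. The holes of the pairs of pants of $R$ are its \textbf{cuffs}. Distinct curves $a,b\in R$ are \textbf{linked} if they bound a common pair of pants, which happens exactly when $W(R,a)$ and $W(R,b)$ overlap. In that case $\Sigma(R,\{a,b\})$ is $S_{0,5}$ or $S_{1,2}$. Otherwise $\MP_{R\setminus\{a,b\}}$ is the Cartesian product $F(R,a)\times F(R,b)$.

A \textbf{diamond} is the union of two triangles along an edge. The ends of that edge are its \textbf{central} vertices, and the other two are its \textbf{outer} vertices. We use the following elementary facts throughout.

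\begin{enumerate}
\item[(F1)] An edge lies in one Farey graph and in exactly two triangles, both in that Farey graph. Distinct Farey graphs share at most one vertex. So a morphism sends any chain of triangles, with consecutive ones sharing an edge, into a single Farey graph.
\item[(F2)] A Farey graph has a unique proper $3$-coloring, up to permuting colors. On a four-holed sphere, the color of a curve is the partition it induces on the holes. A morphism sends the outer vertices of a diamond to vertices of the same color, hence to nonadjacent vertices.
\item[(F3)] On a surface of complexity two, given distinct curves $\alpha,\beta$, at most one further curve $\gamma$ is disjoint from both. Indeed, $\alpha$ and $\beta$ fill the support of $\MP_\gamma$.
\item[(F4)] If $\alpha,\beta,\gamma,\delta$ are distinct, a common neighbor of the vertices $Q\cup\{\alpha,\beta\}$ and $Q\cup\{\gamma,\delta\}$ consists of $Q$, one of $\alpha,\beta$, and one of $\gamma,\delta$.
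\end{enumerate}

An \textbf{alternating $k$-tuple} is a cyclic sequence of vertices $u_1,\dots,u_k$ in which $u_i$ and $u_{i+1}$ are distinct and lie in a Farey graph $F_i$, with $F_i\ne F_{i+1}$. The next lemma is known (\cite[Lemma 8]{Aramayona}, \cite[Section 2]{HLM}). We include a proof because we do not assume that all the $u_i$ are distinct.

\begin{lemma}\label{L:tuples}
An alternating $k$-tuple has $k\ge4$. If $k=4$, it has the form
\[
Q\cup\{\alpha,\beta\},\quad Q\cup\{\alpha',\beta\},\quad Q\cup\{\alpha',\beta'\},\quad Q\cup\{\alpha,\beta'\},
\]
and consecutive Farey graphs have disjoint supports. In particular, a common neighbor of two distinct vertices of a Farey graph lies in that Farey graph.
\end{lemma}
\begin{proof}
If a curve $\gamma$ belongs to $u_i$ but to neither of $u_{i\pm1}$, then $F_{i-1}=F_i=F(u_i,\gamma)$. If it belongs to both of $u_{i\pm1}$ but not to $u_i$, then it meets exactly one curve $\delta\in u_i$, and $F_{i-1}=F_i=F(u_i,\delta)$. Both are excluded. So a curve that is in some but not all of the $u_i$ is present for at least two consecutive terms and absent for at least two. This gives $k\geq4$, and the stated form when $k=4$. The two supports are filled by $\alpha\cup\alpha'$ and $\beta\cup\beta'$, so they are disjoint. A counterexample to the last assertion would be an alternating $3$-tuple.
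\end{proof}

A \textbf{fan} at $R$ consists of $R$ and eight consecutive neighbors of $R$ in one Farey graph.

\begin{lemma}\label{L:prism}
Let $a,c\in R$ be unlinked. Let $\Delta\subset F(R,a)$ be a triangle and $e\subset F(R,c)$ an edge, both containing $R$. Let $\phi$ be a morphism on $\Delta\times e$.
\begin{enumerate}
\item[(i)] If $\phi(\Delta)$ and $\phi(e)$ lie in different Farey graphs, then these have disjoint supports, and $\phi$ is determined by its restriction to $\Delta\cup e$.
\item[(ii)] The hypothesis of (i) holds if $\phi$ extends to a morphism on $E\times e$ that is injective on $E$, where $E\supset\Delta$ is a fan at $R$.
\end{enumerate}
\end{lemma}
\begin{proof}
Let $w$ be the other end of $e$.

(i) Write $\Delta=\{R,R_1,R_2\}$ and
\[
\phi(R)=Q\cup\{\alpha,\beta\},\quad \phi(R_i)=Q\cup\{\alpha_i,\beta\},\quad \phi(w)=Q\cup\{\alpha,\beta'\}.
\]
By (F4), the image of $(R_i,w)$ is $\phi(R)$ or $Q\cup\{\alpha_i,\beta'\}$. The images for $i=1,2$ are adjacent, so the second alternative holds for both. Thus $\alpha\cup\alpha_1$ is disjoint from $\beta\cup\beta'$.

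(ii) Otherwise, label the vertices of the common Farey graph by slopes so that $\phi(R)=\infty$ and $\phi(w)=0$. The rest of $E$ goes to eight consecutive integers. Among them are two consecutive ones of absolute value at least $3$, say $\phi(R_1)$ and $\phi(R_2)$. The only common neighbor of $0$ and such an integer is $\infty$. So the adjacent vertices $(R_1,w)$ and $(R_2,w)$ both go to $\infty$, a contradiction.
\end{proof}

\begin{definition}
A finite set $D$ of vertices is \textbf{determining} if
\begin{enumerate}
\item any two of its vertices are joined by a sequence in $D$ whose consecutive terms lie in a common Farey graph;
\item no curve belongs to all of its vertices; and
\item for some Farey graph $F$, only the identity automorphism of $F$ fixes $D\cap F$ pointwise.
\end{enumerate}
\end{definition}

The third condition holds if $D$ contains a triangle. One example is a \textbf{star} at $R$, by which we mean a union of triangles $\Delta_a\subset F(R,a)$ containing $R$, one for each $a\in R$.

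\begin{lemma}\label{L:unique}
Let $\kappa(S)\ge2$. If geometric maps $f_1^{Q_1}$ and $f_2^{Q_2}$ agree on a determining set, they are equal. Moreover $f_1$ and $f_2$ are isotopic, up to the hyperelliptic involution $\iota$ if $S$ is $S_{1,2}$ or $S_{2,0}$.
\end{lemma}
\begin{proof}
Both $Q_1$ and $Q_2$ equal the intersection of the images of the vertices of the determining set $D$. So $h=f_2^{-1}f_1$ is defined and fixes $D$ pointwise. It acts trivially on a Farey graph, so it preserves orientation. Each curve appearing in $D$ is the only element of $R\setminus R^*$ for some $R,R^*\in D$, and is therefore fixed. These curves fill $S$, because a curve disjoint from all of them would belong to every vertex of $D$. Hence $h$ has finite order, and we realize it by a hyperbolic isometry. It is the identity if it preserves a pair of pants and each of its cuffs.

Fix $R\in D$. If $R$ has at least three pairs of pants, then one of them is joined to two different others by curves $a,b\in R$. It is the only one bounded by both $a$ and $b$, so $h$ preserves it and its cuffs. Otherwise $S$ is $S_{1,2}$ or $S_{2,0}$, and $\iota$ fixes every curve. If the two pairs of pants share at least two curves, then $\iota$ interchanges them. If not, one of them is glued to itself, and $\iota$ interchanges the two glued cuffs. In both cases the criterion applies to $h$ or to $h\iota$.
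\end{proof}

We next recall two configurations from~\cite{HLS,Mar}. Place the punctures of $S_{0,5}$ on a circle. Let $c_i$, $i\in\Z/5$, be the curves surrounding the five arcs between consecutive punctures, numbered so that $c_i$ and $c_{i+1}$ are disjoint. The five \textbf{corners} $\{c_i,c_{i+1}\}$ span a \textbf{pentagon}, whose edges are its \textbf{sides}.

A \textbf{chain} $(x,y,z)$ on $S_{1,2}$ consists of distinct curves with $i(x,y)=i(y,z)=1$ and $i(x,z)=0$. Let $d_x$ and $d_z$ bound neighborhoods of $x\cup y$ and $y\cup z$. The \textbf{hexagon} of the chain has five \textbf{corners}
\[
v_1=\{y,d_x\},\quad v_2=\{d_x,x\},\quad v_3=\{x,z\},\quad v_4=\{z,d_z\},\quad v_5=\{d_z,y\}.
\]
It is the union of four \textbf{short sides}, the edges $v_iv_{i+1}$ for $1\le i\le4$, and a \textbf{long side}, the diamond in $\MP_y$ with outer vertices $v_5$ and $v_1$. This is the thickened almost alternating hexagon of~\cite{HLM}. Its boundary is either of the two $6$-cycles through the corners.

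A \textbf{cell} is the image of a pentagon or hexagon under a geometric map. A morphism is \textbf{nondegenerate} on a cell if consecutive corners have distinct images and consecutive sides go to different Farey graphs. It \textbf{crosses} at a corner if the two sides there go to Farey graphs with overlapping supports.

In the nondegenerate case, Lemma~\ref{L:tuples} shows that images of nonconsecutive corners never lie in a common Farey graph, so the morphism is injective on the cell. Margalit's classification of alternating pentagons and almost alternating hexagons therefore takes the following form; see \cite[Lemmas 8 and 9]{Mar} and \cite[Section 3 and Lemma 4.3]{HLM}.

\begin{lemma}[Margalit]\label{L:Margalit}
A nondegenerate morphism of a cell in $\MP(S_{0,5})$ or $\MP(S_{1,2})$ is geometric.
\end{lemma}

To study degenerate cells we use a cochain on the target. For each support $W\subset S'$, choose a proper coloring $\chi_W$ of its Farey graph by $\Z/3$. If an oriented edge replaces $\alpha$ by $\beta$ in $W$, give it the value
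\[
\omega=(\chi_W(\beta)-\chi_W(\alpha))\,[W]\ \in\ \bigoplus_W\Z/3 .
\]

\begin{lemma}\label{L:degenerate}
The cochain $\omega$ vanishes on closed paths of length at most four. If $\phi$ is degenerate on a cell $Z$, then:
\begin{enumerate}
\item[(i)] $\omega$ vanishes on the image of the boundary of $Z$;
\item[(ii)] if $Z$ is a hexagon, each support that occurs among the images of the four short sides occurs at least twice;
\item[(iii)] if $\phi$ crosses at a corner $v$, then another corner has the same image as $v$.
\end{enumerate}
\end{lemma}
\begin{proof}
Suppose a closed path is divided into pieces, each in a Farey graph. Repeatedly delete closed pieces and merge consecutive pieces lying in the same Farey graph. This does not change the value of $\omega$, and it ends with nothing or with an alternating tuple. For a path of length at most four, or for the image of the boundary of $Z$ divided at the corners, at most four pieces remain. By Lemma~\ref{L:tuples}, either none remain, or four remain and opposite ones cancel in $\omega$. This proves the first assertion and (i).

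By (F2) the long side contributes zero to $\omega$, whereas each short side contributes a nonzero multiple of a support. This gives (ii). If (iii) failed, the two pieces ending at $v$ would never be deleted or merged with each other. We would reach an alternating $4$-tuple with two consecutive overlapping supports, contrary to Lemma~\ref{L:tuples}.
\end{proof}

\begin{proposition}\label{P:coloring}
If $\MP(S)$ has no proper $3$-coloring, then it has a finite subgraph $K_0$ such that every morphism on $K_0$ is nondegenerate on some cell in $K_0$.
\end{proposition}
\begin{proof}
By compactness (the de Bruijn--Erd\H{o}s theorem), some finite subgraph $G$ has no proper $3$-coloring. Hatcher's theorem~\cite{Hatcher,HLS} states that $\MP(S)$ becomes simply connected when disks are attached along triangles, along squares formed by moves with disjoint supports, and along boundaries of cells. So the cycles of $G$ are integer combinations of finitely many such loops. Let $K_0$ contain $G$ and the corresponding triangles, squares and cells.

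Suppose that $\phi$ is degenerate on all cells in $K_0$. By Lemma~\ref{L:degenerate}, $\phi^*\omega$ vanishes on every cycle of $G$. Adding its coordinates gives a $\Z/3$-valued coboundary on $G$ that is nonzero on every edge. A primitive of it is a proper $3$-coloring of $G$, a contradiction.
\end{proof}

\section{Five-punctured sphere $S_{0,5}$}\label{S:05}

We first check that Proposition~\ref{P:coloring} applies.

\begin{lemma}\label{L:color05}
$\MP(S_{0,5})$ has no proper $3$-coloring.
\end{lemma}
\begin{proof}
Suppose $\chi$ is one. Number the punctures, and let the \emph{type} of a curve be the pair of punctures it cuts off. By (F2), for fixed $a$ the color $\chi(\{a,b\})$ depends only on the type of $b$, and the three possible types have different colors.

Let $\Gamma$ be the pure mapping class group and $\Gamma_m\lhd\Gamma$ the point-pushing subgroup of the puncture $m$. Take $a$ of type $\{1,2\}$ and a triangle with vertices $u_m=\{a,b_m\}$, $m=3,4,5$, where the puncture $m$ lies between $a$ and $b_m$. Put $\chi_m(h)=\chi(hu_m)$ for $h\in\Gamma$. By the first paragraph, $\chi_m$ is invariant under right multiplication by the stabilizers of $a$ and of $b_m$ in $\Gamma$. The group $\Gamma_m$ is generated by pushes along loops each of which misses $a$ or $b_m$. So $\chi_m$ is right $\Gamma_m$-invariant.

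For $l\ne m$, the Birman exact sequence identifies $\Gamma/\Gamma_m\Gamma_l$ with the pure mapping class group of $S_{0,3}$, which is trivial. Hence for all $h,h'\in\Gamma$ there is $h''\in h\Gamma_m\cap h'\Gamma_l$, and
\[
\chi_m(h)=\chi_m(h'')\neq\chi_l(h'')=\chi_l(h').
\]
Thus $\chi_3,\chi_4,\chi_5$ have pairwise disjoint images, and each is constant.

The numbering was arbitrary, and $\Gamma$ is transitive on the vertices with two given types. So the color of a vertex depends only on its two types. The types, joined when disjoint, form the Petersen graph, and we have properly colored its edges with three colors. It is classical that this is impossible.
\end{proof}

Let $Z$ be the pentagon with curves $c_i$, and let $\tau_i$ be the right half-twist about $c_i$. Let $B(Z)$ be the union of $Z$ and its ten \textbf{neighbors} $\tau_i^{\pm1}Z$. This is Maungchang's graph~\cite{M1}.

\begin{lemma}\label{L:block05}
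A morphism $\phi$ on $B(Z)$ that is nondegenerate on $Z$ is geometric.
\end{lemma}
\begin{proof}
By Lemma~\ref{L:Margalit} we may identify $\MP(S_{0,5})$ with some $\MP_Q\subset\MP(S')$ so that $\phi$ is the identity on $Z$. We omit $Q$ from the notation. For $s=\pm1$, put $e_i^s=\tau_{i-1}^{s}(c_{i+1})=\tau_{i+1}^{-s}(c_{i-1})$. The vertices of $B(Z)$ outside $Z$ are
\[
t_i^s=\{c_i,e_i^s\}\quad\text{and}\quad m_i^s=\{e_{i+1}^s,e_{i-1}^{-s}\}.
\]
The $t_i^{\pm1}$ complete the two triangles on the side of $Z$ in $\MP_{c_i}$, and $m_i^s$ is adjacent to $t_{i+1}^s$ and $t_{i-1}^{-s}$.

By (F3), $e_{i+1}^s$ meets $c_{i-1}$, and $e_{i-1}^{s}$ meets $c_{i+1}$. Also by (F3), $e_{i-1}^{-s}$ is the only curve disjoint from both $e_{i+1}^s$ and $c_{i-1}$. So by (F4), $t_{i+1}^s$ and $t_{i-1}^{s'}$ have a common neighbor in $\MP(S')$ only when $s'=-s$, and that neighbor is then $m_i^s$.

By (F1), $\phi(t_i^s)=t_i^{\,s\epsilon(i,s)}$ for some signs $\epsilon(i,s)$. The previous paragraph gives $\epsilon(i+1,s)=\epsilon(i-1,-s)$. The map $(i,s)\mapsto(i+2,-s)$ is a $10$-cycle, so $\epsilon$ is constant. Reflection in the circle of punctures fixes $Z$ and reverses all signs, so we may assume $\epsilon=1$. Then $\phi$ fixes every $t_i^s$, and therefore every $m_i^s$.
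\end{proof}

We now use overlapping copies of this graph, in the spirit of~\cite{AL2,M2}.

\begin{theorem}[Strong rigidity for $S_{0,5}$]\label{T:05}
Every finite subgraph $K\subset\MP(S_{0,5})$ lies in a finite strongly rigid subgraph.
\end{theorem}
\begin{proof}
The $\tau_i$ generate $\Mod(S_{0,5})$, which is transitive on pentagons and on vertices. So any two pentagons are joined by a sequence of neighbors. Take $K_0$ from Proposition~\ref{P:coloring}. Choose a finite family of pentagons, connected under the neighbor relation, that covers the vertices of $K\cup K_0$ and includes all pentagons in $K_0$. Let $X$ be the union of the corresponding graphs $B(Z)$.

A morphism on $X$ is nondegenerate on some member $Z$ of the family. It is then geometric on $B(Z)$, hence nondegenerate on the neighbors of $Z$, and inductively geometric on each of our graphs. For neighbors $Z$ and $Z'$, the set $Z\cup Z'\subset B(Z)\cap B(Z')$ is determining. By Lemma~\ref{L:unique} all these geometric maps coincide.
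\end{proof}

\section{Twice-punctured torus $S_{1,2}$}\label{S:12}

On this surface the obstruction is present.

\begin{lemma}\label{L:color12}
$\MP(S_{1,2})$ has a proper $3$-coloring.
\end{lemma}
\begin{proof}
A nonseparating curve $\gamma$ has a slope on the closed torus obtained by filling the punctures. Let $\chi(\gamma)\in\Z/3$ be the color of that slope in the Farey graph. Orient each slope, and let $\ell(\gamma)$ be the algebraic intersection number of $\gamma$ with a fixed oriented arc joining the punctures. Distinct disjoint nonseparating curves have the same slope and cobound a once-punctured annulus, so their values of $\ell$ differ by one.

If $d$ is separating, give $\{\gamma,d\}$ the color $\chi(\gamma)$. If $\gamma,\gamma'$ are nonseparating, give $\{\gamma,\gamma'\}$ the color $\chi(\gamma)+(-1)^{\min(\ell(\gamma),\ell(\gamma'))}$. This is proper on each $\MP_d$. In $\MP_\gamma$, the three classes of (F2) consist of the separating curves, the curves with $\ell=\ell(\gamma)+1$, and the curves with $\ell=\ell(\gamma)-1$. These receive different colors.
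\end{proof}

Nevertheless, one nondegenerate hexagon is still enough for rigidity. View $S_{1,2}$ as the double cover of $\mathbb C$ branched at $0$ and the cube roots of unity $w_1,w_2,w_3$. For $\{i,j,k\}=\{1,2,3\}$, let $a_i$ and $b_i$ be the preimages of the segments $[0,w_i]$ and $[w_j,w_k]$. Then $a_i$ and $b_i$ are disjoint, and every other pair of these six curves meets once. The preimage of a neighborhood of the triangle $0w_jw_k$ is a one-holed torus containing $a_j,a_k,b_i$. Call its boundary $d_i$. The three curves $d_i$ are distinct, so they intersect pairwise. Put
\[
p_i=\{a_i,b_i\},\qquad q_{ij}=\{d_i,a_j\},\qquad r_i=\{d_i,b_i\}.
\]
Then $q_{ij},q_{ik},r_i$ span a triangle. The chain $(a_k,a_j,b_k)$ gives a hexagon $Z_{jk}$ with corners $q_{ij},q_{ik},p_k,r_k,q_{kj}$. One central vertex of its long side is $p_j$, and we call the other $s_j$. Let $B$ be the union of the six hexagons $Z_{jk}$.

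\begin{lemma}\label{L:block12}
A morphism $\phi$ on $B$ that is nondegenerate on some $Z_{jk}$ is geometric.
\end{lemma}
\begin{proof}
By symmetry and Lemma~\ref{L:Margalit}, we may assume as before that $\phi$ is the identity on $Z_{23}$. So it fixes $q_{12},q_{13},p_3,r_3,q_{32},p_2,s_2$. By (F1),
\[
\phi(q_{31})=\{d_3,\alpha\},\qquad \phi(r_1)=\{d_1,\beta\},
\]
where $\alpha=T_{a_2}^{\pm1}(b_3)$ and $\beta\ne a_2$. In particular $i(\alpha,a_3)=1$. Since $a_2$ is the only curve disjoint from $d_1$ and $d_3$, the curve $\alpha$ meets $d_1$ and $\beta$ meets $d_3$. Now (F4) gives $\phi(p_1)=\{\alpha,\beta\}$.

The diamond on $q_{21},q_{31},p_1,s_1$ therefore goes into $\MP_\alpha$. The diamond on $q_{13},q_{23},p_3,s_3$ goes into $\MP_{a_3}$. Since $q_{21}$ and $q_{23}$ are adjacent, their images are $\{d,\alpha\}$ and $\{d,a_3\}$, where $d$ is the separating curve around $\alpha\cup a_3$. Hence $\phi(r_2)=\{d,t\}$ for some $t$. This vertex is adjacent to $p_2$, so $t\in\{a_2,b_2\}$.

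If $t=a_2$, then $d=d_1$ by (F3), which is impossible because $\alpha$ meets $d_1$. So $t=b_2$, and (F3) gives in turn $d=d_2$, $\alpha=a_1$ and $\beta=b_1$. Thus $\phi$ fixes all the $p_i$, $q_{ij}$ and $r_i$. It also fixes $s_j$, the only common neighbor of $p_j,q_{ij},q_{kj}$.
\end{proof}

\begin{proposition}\label{P:12}
Every finite $K\subset\MP(S_{1,2})$ lies in a finite subgraph $L$ with the following property: a morphism on $L$ that is nondegenerate on some hexagon in $K$ is geometric.
\end{proposition}
\begin{proof}
Call two hexagons neighbors if they are among the six hexagons $hZ_{jk}$ of some translate $hB$, where $h$ is a mapping class, possibly orientation-reversing. Let $Z=Z_{23}$, with chain $(x,y,z)=(a_3,a_2,b_3)$. The classes $h$ for which $hZ$ is joined to $Z$ by a sequence of neighbors form a group $H$.

For some sign $\epsilon$ we have $a_1=T_z^{\epsilon}(y)=T_y^{-\epsilon}(z)$, and then $T_y^{-\epsilon}(x)=b_1$ by (F3). So $Z_{13}=T_z^\epsilon Z$ and $Z_{21}=T_y^{-\epsilon}Z$. Thus $T_y,T_z\in H$. A symmetry of $Z$ interchanges $x$ and $z$, so also $T_x\in H$. These twists generate the pure mapping class group. The hyperelliptic involution, which interchanges the punctures, and an orientation-reversing involution both preserve $Z$. Hence $H$ is the whole extended mapping class group, and any two hexagons are joined by a sequence of neighbors.

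Every vertex is a corner of a hexagon. So we can choose finitely many translates of $B$, connected through shared hexagons $hZ_{jk}$, whose hexagons cover the vertices of $K$ and include all hexagons in $K$. Let $L$ be their union. Hexagons are determining, so Lemmas~\ref{L:block12} and~\ref{L:unique} finish the proof as in Theorem~\ref{T:05}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(ii)]
Lemma~\ref{L:color12} gives a morphism to a triangle in $\MP(S_{1,1})$, and no restriction of it is geometric. By \cite[Theorem 4.6]{HLM}, there is a finite subgraph $X_{1,2}$, containing a hexagon, whose injective morphisms are all geometric. Apply Proposition~\ref{P:12} to larger and larger finite subgraphs containing $X_{1,2}$.
\end{proof}

When $S_{1,2}$ occurs inside a larger surface, the next lemma will supply the nondegenerate hexagon.

\begin{lemma}\label{L:corner}
For each vertex $R\in\MP(S_{1,2})$ there is a finite subgraph $N$, containing a star at $R$, with the following property. If a morphism $\phi$ on $N$ is geometric on the part of $N$ in the union of the two Farey graphs through $R$, then $\phi$ is nondegenerate on some hexagon in $N$.
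\end{lemma}
\begin{proof}
Choose a hexagon $Z$, with chain $(x,y,z)$, for which $R=v_3$ or $R=v_1$. The hexagons $Z,T_xZ,T_zZ$ share the corner $v_3$. Let $N$ contain them, a star at $R$, and chains of triangles in $\MP_x$ and $\MP_z$ joining their sides at $v_3$. Suppose $\phi$ is degenerate on all three hexagons.

We claim that $\phi$ crosses at $v_3$. This is clear if $R=v_3$. If $R=v_1$, then $\phi$ crosses at $v_1$, and $\phi(v_5)$ is neither equal nor adjacent to $\phi(v_1)$. So Lemma~\ref{L:degenerate}(iii) forces $\phi(v_3)=\phi(v_1)$. Then $\phi(v_4)$ is a common neighbor of $\phi(v_1)$ and $\phi(v_5)$, and lies in their Farey graph. The two sides at $v_3$ thus go to the same Farey graphs as the two sides at $v_1$, which proves the claim. By (F1), the claim holds for all three hexagons.

By Lemma~\ref{L:degenerate}(iii), $\phi(v_3)$ equals $\phi(v_1)$ or $\phi(v_5)$. By the symmetry between $x$ and $z$, assume the former. Since $T_xv_1$ is adjacent to $v_1$, its image is adjacent to $\phi(v_3)$. The same lemma applied to $T_xZ$ then gives $\phi(T_xv_5)=\phi(v_3)$. So the outer vertices of the long side of $T_xZ$ have adjacent images, contrary to (F2).
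\end{proof}

\section{Enlarging and gluing}\label{S:tools}

In this section $\kappa(S)\geq2$. A graph containing a rigid graph need not be rigid, so enlargements must be chosen with care.

\begin{definition}
A finite subgraph $D\subset\MP(S)$ \textbf{controls} a vertex $v$ if there is a finite subgraph $L\supset D\cup\{v\}$ such that every morphism on $L$ that agrees on $D$ with a geometric map $\Phi$ agrees with $\Phi$ on all of $L$. It controls a subgraph if it controls each of its vertices.
\end{definition}

A finite union of such graphs $L$ has the same property. So a single $L$ serves for any finite set of controlled vertices, and control is transitive. Control in the pants graph of a subsurface implies control in $\MP(S)$. Together with Lemma~\ref{L:unique}, the last two sections give the following.
\begin{enumerate}
\item[(C1)] A star in $\MP(S_{0,5})$ controls $\MP(S_{0,5})$, by Theorem~\ref{T:05}.
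\item[(C2)] A hexagon in $\MP(S_{1,2})$ controls $\MP(S_{1,2})$, by Proposition~\ref{P:12}.
\item[(C3)] For any vertex of $\MP(S_{1,2})$, a finite part of the two Farey graphs through it controls $\MP(S_{1,2})$, by Lemma~\ref{L:corner} and Proposition~\ref{P:12}.
\end{enumerate}

\begin{proposition}\label{P:control}
If $D$ controls all Farey graphs through one vertex $R$, then it controls $\MP(S)$.
\end{proposition}
\begin{proof}
We show that $D$ controls $\MP_{R\setminus\{a,b\}}$ for all distinct $a,b\in R$. For linked curves this is (C1) or (C3). For unlinked curves the graph is a product $F\times F'$ whose two axes are controlled. Suppose $F\times\{u\}$ is controlled and $w$ is adjacent to $u$ in $F'$. By Lemma~\ref{L:prism}(i), a triangle of $F\times\{w\}$ is controlled as soon as one of its vertices is. One vertex of $F\times\{w\}$ lies on an axis, so all of $F\times\{w\}$ is controlled. By induction, so is the product.

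Every Farey graph through a neighbor of $R$ lies in one of these graphs. So the hypothesis passes to the neighbors of $R$, and we conclude because $\MP(S)$ is connected.
\end{proof}

It remains to recognize when a morphism is geometric on a star. We build the embedding one pair of pants at a time, as is usual for curve complexes; see for example~\cite{Shackleton}. The \textbf{dual graph} of a pants decomposition has a vertex for each pair of pants and an edge for each curve.

\begin{lemma}\label{L:glue}
Let $P$ be a vertex whose dual graph has no loops, and let $\phi$ be a morphism on a star $\bigcup\Delta_a$ at $P$. Put $P'=\phi(P)$, and define $a'\in P'$ by $\phi(\Delta_a)\subset F(P',a')$. Then $\phi$ is geometric if the following hold.
\begin{enumerate}
\item[(1)] For linked $a,b\in P$, the restriction of $\phi$ to $\Delta_a\cup\Delta_b$ extends to a geometric map of the pants graph of $\Sigma(P,\{a,b\})$.
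\item[(2)] There is an injection $\sigma$ from the cuffs of $P$ to those of $P'$ that takes the cuffs of each pair of pants to those of a pair of pants, and the two cuffs along each $a$ to those along $a'$.
\item[(3)] For each $a$ there is $R\in\Delta_a-\{P\}$ such that $\sigma$ takes the partition of the holes of $W(P,a)$ given by $R$ to the partition of the holes of $W(P',a')$ given by $\phi(R)$.
\end{enumerate}
\end{lemma}
\begin{proof}
An orientation of a surface orients all triangles of its pants graph, and reversing the former reverses the latter. By (1) and the connectivity of $S$, we may orient $S$ and $S'$ so that $\phi$ preserves the orientation of every $\Delta_a$.

Any bijection between the cuffs of two pairs of pants is realized by an orientation-preserving homeomorphism. By (2), the homeomorphisms realizing $\sigma$ can be glued to an embedding $f$ onto a component of $S'-Q$, where $Q=P'\setminus\{a':a\in P\}$.

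Label $F(P',a')$ by slopes, with $P'=\infty$. On $\Delta_a$, the maps $f^Q$ and $\phi$ both preserve orientation and send $P$ to $\infty$, so they differ by a translation $t\mapsto t+k$. By (3), $k$ is even. The twist $T_{a'}$ acts as translation by $\pm2$ and fixes the other Farey graphs through $P'$ pointwise. Composing $f$ with powers of these twists makes $f^Q$ agree with $\phi$.
\end{proof}

\section{Genus-two surface $S_{2,0}$}\label{S:20}

The graph $\MP(S_{2,0})$ has no pentagons, so it needs its own coloring argument. Call a vertex a \textbf{theta} if its three curves are nonseparating.

\begin{lemma}\label{L:color20}
$\MP(S_{2,0})$ has no proper $3$-coloring.
\end{lemma}
\begin{proof}
Suppose there is one. For distinct disjoint nonseparating curves $a,b$, the vertices $\{a,b,d\}$ with $d$ separating share a color $\chi(a,b)$, by (F2). If $y$ is disjoint from $a$ and meets $b$ once, the Farey graph of the torus around $b\cup y$ shows that
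\begin{equation}\label{E:colors}
\chi(a,y)\ne\chi(a,b)\quad\text{and}\quad\chi(a,T_y^2b)=\chi(a,b).
\end{equation}
For a theta $\{a,b,c\}$, choose $y$ disjoint from $a$ and meeting each of $b,c$ once. The colors $\chi(a,y)$ and $\chi(a,T_by)$ differ from each other, from $\chi(a,b)$ and from $\chi(a,c)$. Hence $\chi(a,b)=\chi(a,c)$. So the three pairs in a theta have a common color, which we denote by $\psi(\{a,b,c\})$.

In the quotient by the hyperelliptic involution, a theta becomes three disjoint arcs that form a perfect matching of the six branch points. Put these points at the vertices of a convex hexagon, and let $v$ be the theta given by the sides $12,34,56$. Let $\Gamma\lhd\Mod(S_{2,0})$ be the kernel of the action on the branch points. By the Birman--Hilden theorem and the standard generators of the pure braid group, $\Gamma$ is generated by the hyperelliptic involution and the $T_y^2$, with $y$ lying over the fifteen sides and diagonals. Each such $y$ either belongs to $v$, or misses one curve of $v$ and meets another once. By \eqref{E:colors}, the function $h\mapsto\psi(hv)$ on $\Mod(S_{2,0})$ is right $\Gamma$-invariant. Since $\Gamma$ is normal and is transitive on the thetas with a given matching, $\psi$ depends only on the matching.

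Two distinct matchings with a common pair are, after renumbering, $\{12,34,56\}$ and $\{12,45,36\}$. They have different colors by \eqref{E:colors}. As involutions in the symmetric group on six letters, two matchings share a pair exactly when they commute. An outer automorphism takes these involutions to the transpositions. We obtain a $3$-coloring of the fifteen $2$-element subsets of $\{1,\dots,6\}$ in which disjoint subsets have different colors. A pairwise intersecting family of such subsets has at most five members, with equality only for the family of all subsets containing a given point. Any two families of that kind have a common member, so three color classes cannot cover all fifteen subsets.
\end{proof}

\begin{lemma}\label{L:20}
For each hexagon $Z$ and finite subgraph $K$ of $\MP(S_{2,0})$, there is a finite $L\supset K\cup Z$ such that every morphism on $L$ that is nondegenerate on $Z$ is geometric.
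\end{lemma}
\begin{proof}
The corner $v_3$ of $Z$ is a theta $P=\{a,b,c\}$, with $Z\subset\MP_c$. Its neighbors in $Z$ are vertices $R_a$ and $R_b$, obtained by replacing $a$ and $b$ respectively by separating curves. Choose a third such neighbor $R_c$. The twist $T_a$ is transitive on the neighbors of $P$ in $F(P,a)$ that contain a separating curve, and it fixes the other two Farey graphs through $P$ pointwise. The same holds for $T_b$ and $T_c$. So there are hexagons $Z_a\subset\MP_a$ through $R_b,P,R_c$ and $Z_b\subset\MP_b$ through $R_a,P,R_c$. Put $Z_c=Z$. Let $D$ be the union of these three hexagons and a star at $P$ containing $R_a,R_b,R_c$.

By (C2) and Proposition~\ref{P:control}, $D$ controls $\MP(S_{2,0})$. It therefore suffices to find a finite $K_2\supset D$ such that every morphism on $K_2$ that is nondegenerate on $Z_c$ is geometric on $D$.

Let $e_{ab}$ be the edge of $Z_c$ at $R_a$ that replaces $b$, and let $E_{ab}\supset e_{ab}$ be a fan at $R_a$. Use the same notation for all permutations of $a,b,c$. The curves $b,c$ are unlinked in $R_a$. Let $K_1$ be the union of $D$ and the six products $E_{ab}\times e_{ac}$. Form $K_2$ by adding, for each $t\in P$, the graph that Proposition~\ref{P:12} associates to $K_1\cap\MP_t$.

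Let $\phi$ be a morphism on $K_2$ that is nondegenerate on $Z_c$, and define $P',a',b',c'$ as in Lemma~\ref{L:glue}. Let $\lambda_a$ be the support of the image of the edge $PR_a$, let $\mu_{ab}$ be that of $\phi(e_{ab})$, and so on. The short sides of the three hexagons give the lists
\[
Z_c:\ \mu_{ab},\lambda_a,\lambda_b,\mu_{ba};\qquad
Z_a:\ \mu_{bc},\lambda_b,\lambda_c,\mu_{cb};\qquad
Z_b:\ \mu_{ac},\lambda_a,\lambda_c,\mu_{ca}.
\]
On $K_1\cap\MP_c$ the map $\phi$ is induced by an embedding of $S_{2,0}-c$. So the first list consists of pairwise overlapping supports in $\Sigma'=\Sigma(P',\{a',b'\})\cong S_{1,2}$. Also $\phi$ is injective on $E_{ab}$ and $E_{ba}$. By Lemma~\ref{L:prism}, $\mu_{ac}$ is disjoint from $\mu_{ab}$, and $\mu_{bc}$ is disjoint from $\mu_{ba}$. Hence neither $\mu_{ac}$ nor $\mu_{bc}$ lies in $\Sigma'$. The same lemma shows that $\mu_{ca}$ and $\mu_{cb}$ do not overlap.

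Suppose $c'=a'$, so that $\lambda_c=\lambda_a$. If $\phi$ is degenerate on $Z_a$, then Lemma~\ref{L:degenerate}(ii) gives $\mu_{bc}\in\{\lambda_a,\lambda_b\}$. If it is nondegenerate, then $\mu_{bc}\subset\Sigma(P',\{b',c'\})=\Sigma'$. Both are impossible. So $c'\ne a'$, and likewise $c'\neq b'$. Lemma~\ref{L:degenerate}(ii) now gives
\begin{align*}
\phi\text{ degenerate on }Z_a&\ \Longrightarrow\ \mu_{bc}=\lambda_c\text{ and }\mu_{cb}=\lambda_b,\\
\phi\text{ degenerate on }Z_b&\ \Longrightarrow\ \mu_{ac}=\lambda_c\text{ and }\mu_{ca}=\lambda_a.
\end{align*}
These cannot both occur, because $\lambda_a$ and $\lambda_b$ overlap. Say $\phi$ is nondegenerate on $Z_b$. Then $a'$ and $c'$ join the same two pairs of pants, as do $a'$ and $b'$. So $S'=S_{2,0}$ and $P'$ is a theta. The support $\lambda_c=S'-(a'\cup b')$ is disjoint from no other support, so $\mu_{bc}\ne\lambda_c$. Thus $\phi$ is nondegenerate on $Z_a$ too.

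Consequently $\phi$ is induced on each $K_1\cap\MP_t$ by an embedding of $S_{2,0}-t$. This gives condition (1) of Lemma~\ref{L:glue}. Either bijection between the pairs of pants gives (2). Condition (3) holds because $\phi(R_t)$, like $R_t$, contains a separating curve. So $\phi$ agrees with a geometric map on the star. By Lemma~\ref{L:unique} in each $\MP_t$, it agrees with that map on $D$.
\end{proof}

\begin{theorem}[Strong rigidity for $S_{2,0}$]\label{T:20}
Every finite subgraph $K\subset\MP(S_{2,0})$ lies in a finite strongly rigid subgraph.
\end{theorem}
\begin{proof}
Enlarge $K$ to contain a star and the graph $K_0$ given by Proposition~\ref{P:coloring} and Lemma~\ref{L:color20}. For each hexagon $Z\subset K_0$, take $L_Z\supset K$ from Lemma~\ref{L:20}. A morphism on $\bigcup L_Z$ is nondegenerate on one of these hexagons, hence geometric on $K$. It is then nondegenerate on all of them, hence geometric on each $L_Z$. The geometric maps agree on a star, so they coincide.
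\end{proof}

\section{General surface}\label{S:general}

Suppose $\kappa(S)\geq2$ and $S\ne S_{1,2},S_{2,0},S_{2,1}$. Then $S$ has a pants decomposition whose dual graph is \textbf{simple}, that is, has no loops or multiple edges. In genus zero take a tree. For $S_{1,3}$ take a triangle, and for $S_{2,2}$ take the complete graph on four vertices minus an edge. For $S_{g,0}$ with $g\ge3$, take a cycle of length $2g-2$ with opposite vertices joined. Subdividing an edge adds a puncture, and this gives the other cases.

Say that $a,b\in R$ are \textbf{simply linked} if $\Sigma(R,\{a,b\})\cong S_{0,5}$. In a simple dual graph all linked pairs are simply linked.

\begin{theorem}[Strong rigidity for $S_{g,n}$]\label{T:general}
If $\kappa(S)\ge2$ and $S\ne S_{1,2}$, then every finite subgraph of $\MP(S)$ lies in a finite strongly rigid subgraph.
\end{theorem}
\begin{proof}
First suppose that $S$ has a pants decomposition $P$ with simple dual graph. Let $D=\bigcup\Delta_a$ be a star at $P$. By (C1) and Proposition~\ref{P:control}, $D$ controls $\MP(S)$. So it suffices to find a finite $K_2\supset D$ such that every morphism on $K_2$ is geometric on $D$.

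For each vertex $R\in D$ and $a\in R$, choose a fan $E(R,a)\subset F(R,a)$ at $R$, with $\Delta_a\subset E(P,a)$. Let $K_1$ consist of these fans and the products $E(R,a)\times E(R,c)$ for unlinked $a,c\in R$. Form $K_2$ by adding, for each $R\in D$ and simply linked $a,c\in R$, a strongly rigid subgraph of $\MP_{R\setminus\{a,c\}}\cong\MP(S_{0,5})$ that contains $K_1\cap\MP_{R\setminus\{a,c\}}$.

Let $\phi$ be a morphism on $K_2$. Condition (1) of Lemma~\ref{L:glue} holds by construction. Define $\phi_R(a)\in\phi(R)$ by $\phi(E(R,a))\subset F(\phi(R),\phi_R(a))$, and write $a'=\phi_P(a)$. The rigid pieces and Lemma~\ref{L:prism} give the following.
\begin{enumerate}
\item[(A)] If $a,c$ are simply linked in $R$, then so are $\phi_R(a),\phi_R(c)$ in $\phi(R)$.
\item[(B)] If $a,c$ are unlinked in $R$, then $\phi_R(a),\phi_R(c)$ are equal or unlinked. For $R=P$ they are distinct, since $\phi$ is injective on $E(P,a)$.
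\item[(C)] If $a,b$ are linked in $P$ and $R\in\Delta_b$, then $\phi_R(a)=a'$.
\end{enumerate}
In particular $a\mapsto a'$ is injective, and $a',c'$ are linked exactly when $a,c$ are. We also need an observation. If $a,b,c$ are pairwise simply linked and bound a common pair of pants, then an elementary move on $b$ unlinks $a$ and $c$. Indeed, the move separates their cuffs in that pair of pants, and their other cuffs lie in distinct pairs of pants outside the support of the move.

\emph{Defining $\sigma$.} Suppose $a,b,c\in P$ bound a common pair of pants. Then so do $a',b',c'$. Otherwise the pair of pants common to $a'$ and $c'$ would survive a move on $b'$, contradicting the observation, (B) and (C). Call a pair of pants $\Pi$ of $P$ \emph{inner} if it is bounded by at least two curves of $P$. For inner $\Pi$ there is thus a unique pair of pants $\Pi'$ of $\phi(P)$ bounded by the corresponding curves. This defines $\sigma$ on the cuffs of $\Pi$, a puncture going to the remaining cuff.

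Let $b$ join inner pairs of pants $\Pi_1$ and $\Pi_2$. Choose curves $a,c\ne b$ bounding $\Pi_1$ and $\Pi_2$ respectively, and note that $a\ne c$. One vertex of $\Delta_b-\{P\}$ puts the holes $a$ and $c$ of $W(P,b)$ together, and the other separates them. Let $R$ be the first if $a,c$ are unlinked in $P$, and the second if they are linked. In either case $a,c$ are simply linked in $R$, so $a',c'$ are simply linked in $\phi(R)$. By the observation, $\Pi_1'\ne\Pi_2'$, so these are the two sides of $b'$. Now $a'$ and $c'$ bound exactly one common pair of pants in $\phi(R)$. So $\phi(R)$ puts them together exactly when they are unlinked in $\phi(P)$, that is, exactly when $R$ puts $a$ and $c$ together. This is condition (3) for $b$.

If $b$ joins $\Pi_1$ to a pair of pants $\Pi_2$ that is not inner, then $\Pi_1$ is inner. By (A), the two sides of $b'$ are different pairs of pants. Let $\Pi_2'$ be the one other than $\Pi_1'$. Of the two ways to match the punctures of $\Pi_2$ with the remaining cuffs of $\Pi_2'$, choose the one that makes (3) hold for $b$.

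\emph{Injectivity of $\sigma$.} We have seen that pairs of pants joined by a curve have distinct images. Suppose $\Pi_1\ne\Pi_2$ are not joined by a curve and $\Pi_1'=\Pi_2'$. Take curves $a$ and $c$ bounding $\Pi_1$ and $\Pi_2$ respectively. Then $a',c'$ are linked, so $a,c$ bound a common pair of pants $\Pi_3\neq\Pi_1$. By (A), only one pair of pants is common to $a'$ and $c'$, so $\Pi_3'=\Pi_1'$. This is impossible, because $a$ joins $\Pi_1$ to $\Pi_3$. Hence (2) holds, and $\phi$ is geometric on $D$ by Lemma~\ref{L:glue}.

\emph{The remaining surface.} In view of Theorem~\ref{T:20}, only $S_{2,1}$ is left. Take $P=\{a,b,c,e\}$ with pairs of pants $\Pi_1,\Pi_2,\Pi_3$ whose cuffs are $(a,b,c)$, $(a,b,e)$ and $(c,e,\text{puncture})$. Each curve is simply linked to another, so again a star $D$ at $P$ controls $\MP(S)$. For $t=a,b,c$ we have $S-t\cong S_{1,3}$. By the case just proved, $D\cap\MP_t$ lies in a finite strongly rigid subgraph of $\MP_t$. Let $K_2$ be the union of these three graphs.

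A morphism on $K_2$ gives embeddings $f_t$ of $S-t$. Each pair of curves of $P$ lies in some $S-t$, so (1) holds and $a',b',c',e'$ are distinct. The embedding $f_c$ shows that $a'$ and $b'$ join the same two pairs of pants, and these are $f_a(\Pi_1)$ and $f_a(\Pi_2)$. Hence $f_a$ takes the two cuffs along $a$ to those along $a'$, and it defines a map $\sigma$ satisfying (2). The images $f_a(\Pi_i)$ are the unique pairs of pants common to $a',c'$, to $a',e'$ and to $c',e'$. So $f_b$ defines the same $\sigma$. Condition (3) follows from $f_a$ for $b,c,e$, and from $f_b$ for $a$. Lemma~\ref{L:glue} applies once more.
\end{proof}

\section{Rigid subgraphs of linear size}\label{S:linear}

The construction above tests every pair of curves of $P$, to ensure that distant parts of $S$ do not collide in $S'$. We now replace all of these tests by the comparison of two paths of linear length. The way we apply subsurface projections along such paths follows work on right-angled Artin subgroups of mapping class groups, especially that of Clay, Leininger and Mangahas~\cite{CLM}; see also Koberda~\cite{Koberda}.

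For a support $W$, let $\dist_W(\cdot,\cdot)$ denote the diameter, in the Farey graph of $W$, of the union of two subsurface projections. We use Behrstock's inequality~\cite{Behrstock} with the surface-independent constants of Leininger's proof \cite[Lemma 2.5]{Mangahas}: if $V,W$ overlap and $R$ is a pants decomposition, then
\begin{equation}\label{E:Behrstock}
\dist_V(\partial W,R)\geq10\ \Longrightarrow\ \dist_W(\partial V,R)\le4 .
\end{equation}

In the standard Farey graph on $\mathbb Q\cup\{\infty\}$, the stabilizer of $\infty$ is $G=\{t\mapsto\pm t+m: m\in\Z\}$. The hyperbolic matrices
\[
\gamma_1=\begin{pmatrix}3&2\\10&7\end{pmatrix},\qquad
\gamma_2=\begin{pmatrix}3&2\\16&11\end{pmatrix}
\]
are congruent to the identity modulo $2$. Their fixed points $(-1\pm\sqrt6)/5$ and $(-1\pm\sqrt3)/4$ lie in four different $G$-orbits. If a sequence of rationals converges to an irrational number, their denominators tend to infinity, so their Farey neighbors converge to the same number. We can therefore choose small open intervals $U_k$ about the attracting points of the $\gamma_k$ with two properties. First, the sets
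\[
\{\infty\}\quad\text{and}\quad\theta U_k\qquad(\theta\in G,\ k=1,2)
\]
are pairwise at Farey distance greater than $20$. Second, the closure of their union misses both repelling points. Replace each $\gamma_k$ by a power that maps this union into $U_k$.

\begin{definition}
A \textbf{jump of type $k$} is an ordered pair of vertices of a Farey graph that some isomorphism with the standard Farey graph takes to $(\infty,\gamma_k\infty)$. A \textbf{route} is a sequence of vertices in a pants graph whose consecutive pairs are jumps. A \textbf{swap} interchanges two consecutive jumps with disjoint supports.
\end{definition}

A swap performs the same two replacements of curves in the other order, so it preserves types and supports. A nonempty route from $\infty$ in the standard Farey graph ends at a point $\theta_1\gamma_{k_1}\cdots\theta_m\gamma_{k_m}\infty\in\theta_1U_{k_1}$, where $\theta_i\in G$. This has three consequences.
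\begin{enumerate}
\item[(J1)] A nonempty route in one Farey graph ends at distance greater than $20$ from its start.
\item[(J2)] Two such routes with the same start, and with ends at distance at most $20$, have the same first jump.
\item[(J3)] A jump has only one type, and only the identity of its Farey graph fixes both of its vertices.
\end{enumerate}

\begin{lemma}\label{L:routes}
In any pants graph, two routes with the same start and the same end differ by a sequence of swaps.
\end{lemma}
\begin{proof}
Consider a route $R_0,\dots,R_m$, a curve $a\in R_0$, and $W=W(R_0,a)$. Follow the route until just before the first jump whose support overlaps $W$, or to the end if there is none. Call the vertex reached $R_s$. The jumps so far have supports equal to or disjoint from $W$, so $W=W(R_s,a^*)$ for a curve $a^*\in R_s$. We claim that
\[
\dist_W(a^*,R_m)\le10 .
\]
We use induction on $m$. The claim is clear if $s=m$. Otherwise the next jump replaces a curve $b$ linked to $a^*$ by a curve $b_1$. Let $V$ be its support. The inductive hypothesis for the route $R_{s+1},\dots,R_m$ gives $\dist_V(b_1^*,R_m)\le10$. By (J1), $\dist_V(b,b_1^*)>20$, so $\dist_V(b,R_m)>10$. The projection of $\partial W$ to $V$ is $b$, and that of $\partial V$ to $W$ is $a^*$. So \eqref{E:Behrstock} proves the claim.

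Now take two routes as in the statement, not both empty. Say the first begins by replacing $a$. By the claim, the curves $a^*$ of the two routes are within distance $20$ in $W$. By (J1), the second route also makes a jump with support $W$ before any jump whose support overlaps $W$. By (J2), its first such jump makes the same replacement as the first jump of the first route. Swap it to the front, remove the common first jump, and use induction.
\end{proof}

We now construct the subgraph. Let $\kappa=\kappa(S)\geq5$. Cut $S$ along separating curves into a row of pieces. Take the two end pieces to be pairs of pants or one-holed tori, and the others to be pairs of pants or two-holed tori. Complete this to a pants decomposition $P$ using nonseparating curves, and number its curves $a_1,\dots,a_\kappa$ from left to right. Then $a_i$ and $a_{i+1}$ are linked, while $a_i$ and $a_j$ are unlinked if $|i-j|\ge3$.

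On a model four-holed sphere and a model one-holed torus, fix products of Dehn twists that act on slopes as $\gamma_1$ and $\gamma_2$. Transplant them to $W(P,a_i)$ by a homeomorphism taking the slope $\infty$ to $a_i$. This gives mapping classes $\xi_i$ and $\eta_i$ of $S$. Consider the words
\begin{align*}
w_1&=\xi_1\xi_2\,(\xi_3\eta_1)(\xi_4\eta_2)\cdots(\xi_\kappa\eta_{\kappa-2})\,\eta_{\kappa-1}\eta_\kappa,\\
w_2&=\xi_1\xi_2\cdots\xi_\kappa\,\eta_1\eta_2\cdots\eta_\kappa .
\end{align*}
In $w_1$, the letter $\eta_i$ precedes $\xi_j$ exactly when $j\ge i+3$, and then the two commute. So $w_1$ and $w_2$ represent the same mapping class. Applying their successive prefixes to $P$ gives routes $\rho_1$ and $\rho_2$ with the same start and end. At the vertex $uP$, give the curve $u(a_i)$ the label $i$. Then $\xi_i$ and $\eta_i$ correspond to jumps of types $1$ and $2$ that replace the curve labeled $i$. Whether two labels are linked does not depend on the vertex.

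A \textbf{window} is a segment of $\rho_1$ or $\rho_2$ with at most eight jumps, whose labels form an interval of at least three integers. A window lies in the pants graph of the connected subsurface spanned by the curves with these labels, and by (J3) it is determining there. Using Theorem~\ref{T:general}, choose for each window a strongly rigid subgraph of that pants graph which contains it and has as few vertices as possible. Let $X$ be the union of these graphs.

\begin{theorem}\label{T:linear}
The subgraph $X$ is strongly rigid, contains a determining set, and has at most $C\kappa$ vertices for an absolute constant $C$.
\end{theorem}
\begin{proof}
There are at most $32\kappa$ windows, and each lies in a surface of complexity at most $8$. Up to powers of $T_{a_i}$, there are boundedly many choices for the homeomorphism used to define $\xi_i$ and $\eta_i$. Moreover $T_{a_i}$ fixes $P$ and commutes with $\xi_j$ and $\eta_j$ for $j\ne i$. So, as $S$ varies, only finitely many windows occur up to homeomorphism. This gives the bound. The vertices of $\rho_1$ form a determining set.

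Let $\phi$ be a morphism on $X$. Every jump of $\rho_1$ or $\rho_2$ lies in a window, so $\phi\rho_1$ and $\phi\rho_2$ are routes and $\phi$ preserves types. In $\phi\rho_2$ all jumps of type $1$ come first. By Lemma~\ref{L:routes}:
\begin{equation}\label{E:disjoint}
\text{in $\phi\rho_1$, the jumps $\eta_i$ and $\xi_j$ have disjoint supports whenever $j\ge i+3$.}
\end{equation}

Let $Y_s=\Sigma(P,\{a_1,\dots,a_s\})$. For $s<\kappa$, let $\rho^s$ be the part of $\rho_1$ before the jump $\xi_{s+1}$, and put $\rho^\kappa=\rho_1$. We prove by induction on $s\geq4$ that $\phi$ is induced on $\rho^s$ by an embedding $f:Y_s\to S'$. This holds for $s=4$ because $\rho^4$ is a window.

Suppose it holds for some $s<\kappa$. Let $R=\{r_1,\dots,r_\kappa\}$ be the last vertex of $\rho^s$, indexed by labels, so that $r_{s+1}=a_{s+1}$. Consider the window
\[
\xi_{s-1}\,\eta_{s-3}\,\xi_s\,\eta_{s-2}\,\xi_{s+1}\,\eta_{s-1},
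\]
followed by $\eta_s\eta_{s+1}$ if $s+1=\kappa$. On it, $\phi$ is induced by an embedding $f'$ of $\Omega=\Sigma(R,\{r_{s-3},\dots,r_{s+1}\})$. Its first four jumps lie in $\rho^s$ and give a determining set for $\Omega_0=\Sigma(R,\{r_{s-3},\dots,r_s\})$. This surface has complexity four, so $f$ and $f'$ are isotopic on $\Omega_0$ by Lemma~\ref{L:unique}. Both embeddings take pairs of pants of $R$ to pairs of pants of $\phi(R)$.

At least one side of $r_{s+1}$ is in $\Omega_0$, and every pair of pants of $Y_s$ bounded by $r_{s+1}$ is in $\Omega_0$. If both sides are in $\Omega_0$, then $Y_{s+1}$ arises from $Y_s$ by gluing two holes, and $f'$ shows that their images are glued in $S'$.

Otherwise $Y_{s+1}$ arises by attaching a new pair of pants $\Pi$ along $r_{s+1}$. We claim that $f'(\Pi)$ is not a pair of pants of $f(Y_s)$. It is not in $f(\Omega_0)$, because $f'$ is an embedding. Any other pair of pants of $f(Y_s)$ is bounded by some $f(r_j)$ with $j\le s-4$. This curve differs from $f'(r_{s+1})$, which is a boundary curve of $f(Y_s)$. If it bounded $f'(\Pi)$, it would therefore be a boundary curve of the support of the jump $\xi_{s+1}$ of $\phi\rho_1$. But $f(r_j)$ is the curve created by the jump $\eta_j$ of $\phi\rho_1$, so the support of that jump contains curves crossing $f(r_j)$. This contradicts \eqref{E:disjoint} and proves the claim.

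In either case $f$ and $f'$ patch together to an embedding of $Y_{s+1}$. There is no conflict of twisting, because a boundary curve of $\Omega_0$ is interior to at most one of $Y_s$ and $\Omega$. The resulting geometric map sends $R$ to $\phi(R)$ and restricts to the two given ones. So it induces $\phi$ on $\rho^{s+1}$, and the induction is complete.

Thus $\phi$ agrees on $\rho_1$ with a geometric map $\Phi$ of $\MP(S)$. By Lemma~\ref{L:routes}, $\phi\rho_2$ is obtained from $\Phi\rho_2$ by swaps. Consecutive jumps of the same type in $\Phi\rho_2$ have overlapping supports, so swaps cannot change the order of the jumps of either type. In both routes all jumps of type $1$ come first. Hence $\phi\rho_2=\Phi\rho_2$. Now $\phi=\Phi$ on every window, and Lemma~\ref{L:unique} gives $\phi=\Phi$ on $X$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main} and Corollary~\ref{C:whole}]
If $\kappa(S)\ge5$, let $X_1$ be the graph of Theorem~\ref{T:linear}. For the finitely many other surfaces, apply Theorem~\ref{T:general} to a star and increase $C$ if necessary. Enumerate the vertices of $\MP(S)$. By Theorem~\ref{T:general}, choose a finite strongly rigid $X_{i+1}$ containing $X_i$ and the $i$th vertex. Each $X_i$ contains the determining set in $X_1$, so Lemma~\ref{L:unique} gives uniqueness. The same lemma shows that the restrictions of a morphism of $\MP(S)$ to the $X_i$ all come from one geometric map, which proves the corollary.
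\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}(i)]
Suppose the subgraph is disconnected. Apply a high power of a pseudo-Anosov class to one component and the identity to the rest. This injective morphism changes the intersection number of some pair of vertices, so it is not geometric. Suppose instead that the subgraph is connected and has at most $\kappa(S)$ vertices. A spanning tree has fewer than $\kappa(S)$ edges, so some curve belongs to every vertex. The Dehn twist about that curve fixes the subgraph pointwise, and uniqueness fails.
\end{proof}

\end{document}
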